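\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{\bf Local freeness and factorization of the characteristic polynomial}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Example}[Thm]{Example}
\newcommand{\K}{\mathbb{K}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\pd}{\operatorname{pd}}
\newcommand{\pf}{\noindent{\bf Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\maketitle

\begin{abstract}
We ask whether local freeness and factorization of the characteristic
polynomial together imply that a hyperplane arrangement is free. The answer is
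negative in every rank at least three. For arrangements whose logarithmic
$1$-forms have projective dimension at most one, we determine, up to scaling,
the sequences of roots for which the answer is positive. In this class, a
locally free arrangement is free if and only if the degree of one minimal
generator matches one root. As an application, we reduce Terao's conjecture to
rank three for a class of arrangements of arbitrary rank.
\end{abstract}

\section{Introduction}

Let $\A$ be an essential central arrangement in $\K^{n+1}$, where $\K$ has
characteristic zero and $n\geq2$. Put $\chi_0(\A,t)=\chi(\A,t)/(t-1)$. If $\A$
is free with exponents $(1,d_1,\dots,d_n)$, then it has three properties.
\begin{itemize}
\item[(1)] Every proper localization of $\A$ is free.
\item[(2)] $\chi_0(\A,t)=(t-d_1)\cdots(t-d_n)$ with integers $d_i$.
\item[(3)] The Ziegler multirestriction to a hyperplane of $\A$ is free with
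exponents $(d_1,\dots,d_n)$.
\end{itemize}
Yoshinaga \cite{Yo} asked which combinations of them imply freeness. He proved
that (2)+(3) does so for $n=2$, and that (1)+(3) does so for $n\geq3$. The
first result was extended by Schulze \cite{Sc}, and then to all arrangements by
Abe and Yoshinaga \cite{AY}.

This leaves the pair (1)+(2). For $n=2$ condition (1) is empty, and (2) is known
to be insufficient \cite{Ku,Yo}. For $n\geq3$ the pair is of special interest
because of Terao's conjecture that freeness depends only on the intersection
lattice. If (1)+(2) were sufficient, induction on the rank would reduce the
conjecture to line arrangements. At present the conjecture is known over
$\mathbb C$ for at most $18$ lines \cite{AS} and for at most nine planes in
$\PP^3$ \cite{Ja}. It fails over $\mathbb F_{121}$ \cite{Ts}, and its
strengthening to generic splitting types fails over $\mathbb C$ \cite{AAS}.

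We call $\A$ {\bf weakly tame} if $\pd\Omega^1(\A)\leq1$. Free arrangements,
generic arrangements and all arrangements of rank three are weakly tame. We
prove that the sufficiency of (1)+(2) in this class is governed by every second
gap between the roots.

\begin{Thm}\label{main}
Let $d_1\leq\dots\leq d_n$ be positive integers.
\begin{itemize}
\item[(a)] Suppose that $d_{k+1}-d_k\leq1$ for some even $k<n$. Then every
weakly tame, locally free arrangement with $\chi_0(\A,t)=\prod_i(t-d_i)$ is
free.
\item[(b)] Suppose that $d_k<d_{k+1}$ for all even $k<n$. Then for every
sufficiently large integer $\lambda$ there is a weakly tame, locally free,
non-free arrangement, defined over $\Q$, with
$\chi_0(\A,t)=\prod_i(t-\lambda d_i)$.
\end{itemize}
\end{Thm}

For any sequence $(d_i)$, either (a) applies to all its multiples or (b) applies
to all its large multiples. In particular, (1)+(2) fails to characterize
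freeness in every rank $n+1\geq3$. In rank four there is an example with $15$
hyperplanes (Example \ref{ex}).

Part (a) is proved in \S\ref{tame}. We show that if such an arrangement is not
free, then the degrees of its logarithmic forms strictly interlace the roots of
$\chi_0$, two at a time (Theorem \ref{crit}). We also extend to all ranks,
within this class, the criterion of du Plessis--Wall and Dimca \cite{dPW,Di} for
line arrangements. Part (b) is proved in \S\ref{nonfree}, by combining
arrangements of parallel classes with a problem on sums of powers. In
\S\ref{appl} we return to Terao's conjecture.

We do not settle that conjecture in characteristic zero. The examples in (b) are
not counterexamples to it, and we do not know whether weak tameness can be
omitted from (a).

\section{Preliminaries}

Our reference for arrangements is \cite{OT}. Let $S=\K[z_0,\dots,z_n]$, and let
$E$ be the Euler vector field. Vector fields and forms are graded by the degree
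of their coefficients, so that $dz_0/z_0$ has degree $-1$. For $H\in\A$ with
equation $\alpha_H$ we have
$$
D(\A)=S\cdot E\oplus D_0(\A),\qquad
\Omega^1(\A)=S\cdot\frac{d\alpha_H}{\alpha_H}\oplus\Omega^1_0(\A).
$$
Here $D_0(\A)$ consists of the fields which kill $\alpha_H$, and
$\Omega_0^1(\A)$ of the forms whose contraction with $E$ is zero. These two
modules are reflexive of rank $n$ and dual to each other. The arrangement is
free with exponents $(1,d_1,\dots,d_n)$ exactly when
$\Omega_0^1(\A)\cong\bigoplus_iS(d_i)$. We then call the $d_i$ the {\bf reduced
exponents}. By Terao's factorization theorem \cite{Te} they are the roots of
$\chi_0(\A,t)$.

For an intersection $X$ of hyperplanes of $\A$, let $\A_X$ be the set of those
containing $X$. Its rank and exponents refer to the associated essential
arrangement. We have $\Omega_0^1(\A_X)\subset\Omega_0^1(\A)$. The modules
$\Omega^1(\A_X)$ and $\Omega^1(\A)$ agree at the generic point of $X$, so
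localizations inherit both freeness and weak tameness. We say that $\A$ is {\bf
locally free} if $\A_X$ is free for all $X\neq\{0\}$.

\begin{Thm}\label{MS}
{\normalfont(Musta\c t\u a--Schenck \cite{MS})}
If $\A$ is locally free, then the sheaf $\E$ associated with $\Omega_0^1(\A)$
is a vector bundle of rank $n$ on $\PP^n$. Its Chern classes, regarded as
integers, satisfy
$$
\chi_0(\A,t)=\sum_{k=0}^n(-1)^kc_k(\E)\,t^{n-k}.
$$
\end{Thm}

For a Laurent series $\Phi$ in $t^{-1}$, we write $[\Phi]_+$ for its polynomial
part.

\section{Weakly tame arrangements}\label{tame}

We first work with modules. Let $M$ be a graded $S$-module of projective
dimension one whose sheaf $\widetilde M$ is a vector bundle of rank $n$ on
$\PP^n$. Write its minimal resolution as
\begin{equation}\label{res}
0\longrightarrow\bigoplus_{i=1}^{s}S(a_i)\stackrel{\varphi}{\longrightarrow}
\bigoplus_{j=1}^{n+s}S(b_j)\longrightarrow M\longrightarrow0,
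\end{equation}
where $s\geq1$, $a_1\geq\dots\geq a_s$ and $b_1\geq\dots\geq b_{n+s}$. By the
Whitney formula,
\begin{equation}\label{PM}
P_M(t):=\sum_{k=0}^n(-1)^kc_k(\widetilde M)\,t^{n-k}
=\left[\frac{\prod_j(t-b_j)}{\prod_i(t-a_i)}\right]_+ .
\end{equation}
The next lemma is due to Bohnhorst and Spindler \cite{BS}. We include its
proof.

\begin{Lemma}\label{BS}
We have $a_i<b_{n+i}$ for $1\leq i\leq s$.
\end{Lemma}

\pf Since $\widetilde M$ is locally free, $\varphi$ has rank $s$ at every
geometric point of $\PP^n$. Let $r$ be the number of $j$ with $b_j>a_i$. By
minimality, the first $i$ columns of $\varphi$ vanish outside the first $r$
rows. Hence $r\geq i$, and the maximal minors of this $r\times i$ block have no
common zero in $\PP^n$. They generate a proper homogeneous ideal, whose height
is at most $r-i+1$ by the Macaulay--Eagon--Northcott bound \cite{EN}. Therefore
$r-i+1\geq n+1$.\qed

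\begin{Prop}\label{sign}
We have $(-1)^nP_M(b_j)>0$ for every $j$.
\end{Prop}

\pf Delete $b_j$ from the list, and call the remaining numbers
$b'_1\geq\dots\geq b'_{n+s-1}$. For $0\leq k\leq n$ and $0\leq i\leq s$, not
both zero, let $g(k,i)$ be the coefficient of $h^k$ in
$$
\prod_{r=1}^{k+i-1}(1+b'_rh)\Big/\prod_{r=1}^{i}(1+a_rh).
$$
Then $g(k,0)=0$ and $g(0,i)=1$. The identity
$(1+bh)/(1+ah)=1+(b-a)h/(1+ah)$ gives
$$
g(k,i)=g(k,i-1)+(b'_{k+i-1}-a_i)\,g(k-1,i)\qquad(k,i\geq1).
$$
By Lemma \ref{BS}, $b'_{k+i-1}\geq b_{k+i}\geq b_{n+i}>a_i$. Induction now shows
that $g(k,i)>0$ whenever $i\geq1$.

Put $\Phi(t)=\prod_r(t-b'_r)/\prod_i(t-a_i)$. The coefficient of $t^{-1}$ in
$\Phi$ is $(-1)^ng(n,s)$. Hence
$$
P_M(t)=[(t-b_j)\Phi]_+=(t-b_j)[\Phi]_++(-1)^ng(n,s),
$$
and we set $t=b_j$.\qed

Let $\beta_1\leq\dots\leq\beta_n$ be the $n$ largest of the $b_j$, so that
$\beta_k=b_{n+1-k}$.

\begin{Prop}\label{inter}
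Suppose that all roots $d_1\leq\dots\leq d_n$ of $P_M$ are real. Then
$\beta_k<d_k$ for odd $k$, and $d_k<\beta_k$ for even $k$. That is,
\begin{equation}\label{chain}
\beta_1<d_1\leq d_2<\beta_2\leq\beta_3<d_3\leq d_4<\beta_4\leq\cdots .
\end{equation}
\end{Prop}

\pf By (\ref{PM}), the series $\prod_j(1-b_ju)/\prod_i(1-a_iu)$ is congruent to
$\prod_k(1-d_ku)$ modulo $u^{n+1}$. Taking logarithms, we obtain
\begin{equation}\label{mom}
\sum_jG(b_j)-\sum_iG(a_i)-\sum_kG(d_k)=0
\end{equation}
for every polynomial $G$ of degree at most $n$. For constant $G$ this is the
equality $(n+s)-s-n=0$. Consider the right continuous step function
$$
C(x)=\#\{j\mid b_j>x\}-\#\{i\mid a_i>x\}-\#\{k\mid d_k>x\}.
$$
It has compact support, and (\ref{mom}) says that $\int C(x)G'(x)\,dx=0$. Thus
$C$ is orthogonal to all polynomials of degree less than $n$.

Lemma \ref{BS} gives three facts about $C$.
\begin{itemize}
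\item If $x<\beta_1$, then $C(x)\geq0$. Indeed, $b_1,\dots,b_n$ exceed $x$, and
$b_{n+i}>x$ whenever $a_i>x$.
\item We have $a_s<\beta_1$ and $C(a_s)>0$, because all the $b_j$ exceed $a_s$.
\item If $x\geq\beta_1$, then no $a_i$ exceeds $x$. So $C(x)=p(x)-q(x)$, where
$p(x)=\#\{k\mid d_k\leq x\}$ and $q(x)=\#\{k\mid\beta_k\leq x\}$.
\end{itemize}

The function $C$ changes sign at least $n$ times. Otherwise there would be a
non-zero polynomial $f$ of degree less than $n$ with $fC\geq0$ everywhere,
which contradicts $\int fC=0$. By the first two facts, the first sign of $C$ is
positive. So there are points $\beta_1\leq x_1<\dots<x_n$ with
$(-1)^kC(x_k)>0$.

Put $\mu_k=\max\{p(x_k),q(x_k)\}$, so that $\mu_1\geq1$. For even $k$ we have
$$
\mu_k=p(x_k)>q(x_k)\geq q(x_{k-1})=\mu_{k-1}.
$$
The same holds for odd $k\geq3$ with $p$ and $q$ exchanged. Hence
$1\leq\mu_1<\dots<\mu_n\leq n$, which forces $\mu_k=k$. For odd $k$ this gives
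$q(x_k)=k>p(x_k)$, and so $\beta_k\leq x_k<d_k$. For even $k$ it gives
$p(x_k)=k>q(x_k)$, and so $d_k\leq x_k<\beta_k$.\qed

When $s=1$, (\ref{mom}) is an ideal solution of the Prouhet--Tarry--Escott
problem, and (\ref{chain}) is the known interlacing of such solutions
\cite{BLP}. Lemma \ref{BS} is what makes the interlacing persist for any number
of relations.

\begin{Thm}\label{crit}
Let $\A$ be weakly tame and locally free. Let $-b_1\leq-b_2\leq\cdots$ be the
degrees of a minimal system of generators of $\Omega_0^1(\A)$.
\begin{itemize}
\item[(a)] If $\A$ is not free, then $(-1)^n\chi_0(\A,b_j)>0$ for every $j$.
Hence $\A$ is free if and only if some $b_j$ is a root of $\chi_0(\A,t)$.
\item[(b)] If $\A$ is not free and all roots $d_1\leq\dots\leq d_n$ of
$\chi_0(\A,t)$ are real, then (\ref{chain}) holds with $\beta_k=b_{n+1-k}$.
\end{itemize}
\end{Thm}

\pf If $\A$ is free, the $b_j$ are the roots of $\chi_0$. If it is not, then
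$M=\Omega^1_0(\A)$ has projective dimension one, and $P_M=\chi_0(\A,t)$ by
Theorem \ref{MS}. Apply Propositions \ref{sign} and \ref{inter}.\qed

\noindent{\bf Proof of Theorem \ref{main}(a).} If $\A$ were not free, then for
every even $k<n$ we would have $d_k<\beta_k\leq\beta_{k+1}<d_{k+1}$. All these
numbers are integers, so $d_{k+1}-d_k\geq2$.\qed

There is a dual statement for vector fields.

\begin{Cor}\label{dual}
Let $\A$ be locally free and not free, with $\pd D(\A)\leq1$. Then
$\chi_0(\A,r)>0$ for the degree $r$ of every minimal generator of $D_0(\A)$. If
all roots $d_1\leq\dots\leq d_n$ are real, then an integer lies strictly between
$d_k$ and $d_{k+1}$ for every $k<n$ with $k\equiv n\pmod2$.
\end{Cor}

\pf Take $M=D_0(\A)$. Then $P_M(t)=(-1)^n\chi_0(\A,-t)$, and the $b_j$ are the
negatives of the degrees of the generators. Apply the same two
propositions.\qed

For $n=2$ every arrangement is locally free and has $\pd D(\A)\leq1$. We recover
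the known fact that a line arrangement is free if and only if the least degree
in $D_0(\A)$ is a root of $\chi_0$ \cite{dPW,Di}.

\section{Non-free arrangements in $\K^{n+1}$}\label{nonfree}

Let $N>n$, and let $m=(m_1,\dots,m_N)$ be positive integers. Choose rational
linear forms $\ell_1,\dots,\ell_N$ in $z_1,\dots,z_n$, any $n$ of which are
independent. For each $j$ choose distinct rational numbers
$c_{j,1},\dots,c_{j,m_j}$, in such a way that no $n+1$ of the affine hyperplanes
$\{\ell_j=c_{j,r}\}$ have a common point. This excludes only finitely many
proper linear subspaces of choices. Let $\A(m)$ be the cone of this affine
arrangement. It is defined by
$$
z_0P_1\cdots P_N,\qquad P_j=\prod_{r=1}^{m_j}(\ell_j-c_{j,r}z_0).
$$
When all $m_j=1$ this is a generic arrangement, and the resolution below is
well known in that case \cite{RT}.

\begin{Prop}\label{par}
The arrangement $\A(m)$ is locally free, and
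\begin{equation}\label{chim}
\chi_0(\A(m),t)=\sum_{k=0}^n(-1)^ke_k(m)\,t^{n-k},
\end{equation}
where $e_k$ is the $k$-th elementary symmetric function. There is a minimal
resolution
$$
0\longrightarrow S^{N-n}\longrightarrow\bigoplus_{j=1}^NS(m_j)\longrightarrow
\Omega_0^1(\A(m))\longrightarrow0 .
$$
In particular, $\A(m)$ is weakly tame and not free.
\end{Prop}

\pf The affine intersections correspond bijectively to the choices of at most
$n$ hyperplanes from distinct parallel classes. Each of them has a Boolean
localization. This gives (\ref{chim}), and it shows that $\A(m)_X$ is free when
$X\not\subset\{z_0=0\}$.

Let $\{0\}\neq X\subset\{z_0=0\}$. The set $J=\{j\mid\ell_j|_X=0\}$ has fewer
than $n$ elements, and $\A(m)_X$ is defined by $z_0\prod_{j\in J}P_j$. Extend
$z_0$ and the $\ell_j$ $(j\in J)$ to a coordinate system. By Saito's criterion,
the Euler field, the fields $P_j\,\partial/\partial\ell_j$ $(j\in J)$ and the
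partial derivatives in the added coordinates form a basis of $D(\A(m)_X)$. Hence
$\A(m)$ is locally free.

Next put
$$
\omega_j=\frac{z_0\,d\ell_j-\ell_j\,dz_0}{z_0P_j}.
$$
The product of the numerator with $dz_0$ is divisible by $z_0$, and its product
with $d(\ell_j-cz_0)$ is divisible by $\ell_j-cz_0$. So $\omega_j$ is an element
of $\Omega_0^1(\A(m))$, of degree $-m_j$.

Let $R=\{\rho\in\K^N\mid\sum_j\rho_j\ell_j=0\}$, a space of dimension $N-n$. For
$\rho\in R$ we have $\sum_j\rho_jP_j\omega_j=0$. The $\omega_j$ therefore define
a map to $\Omega_0^1(\A(m))$ from the cokernel $M$ of
$$
\varphi:S\otimes R\longrightarrow\bigoplus_jS(m_j),\qquad
\rho\longmapsto(\rho_jP_j)_j .
$$
A non-zero $\rho\in R$ has at least $n+1$ non-zero entries, while at most $n$ of
the $P_j$ vanish at any geometric point of $\PP^n$. So $\varphi$ is injective on
every fiber, and $\widetilde M$ is a vector bundle of rank $n$ with first Chern
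class $\sum_jm_j$.

The bundle $\E$ of Theorem \ref{MS} has the same rank and first Chern class. The
map $\widetilde M\to\E$ is generically surjective, since
$\omega_1,\dots,\omega_n$ are independent. Its determinant is thus a non-zero
constant, and the map is an isomorphism. Both $M$ and $\Omega_0^1(\A(m))$ have
depth at least two, so they are recovered from their sheaves. The resolution is
minimal because all $m_j$ are positive.\qed

\begin{Example}\label{ex}
{\normalfont
The $15$ hyperplanes in $\K^4$ given by
$$
w\,z\,(x+y+z)\prod_{i=1}^6(x-iw)(y-iw)=0
$$
form an arrangement $\A(1,1,6,6)$. By (\ref{chim}),
$$
\chi_0=t^3-14t^2+61t-84=(t-3)(t-4)(t-7).
$$
This arrangement satisfies (1) and (2) and is not free. Likewise $\A(1,2,8,9)$
in $\K^4$ has roots $5,5,10$, and $\A(1,2,10,14,18)$ in $\K^5$ has roots
$4,8,16,17$.}
\end{Example}

By Newton's identities, (\ref{chim}) equals $\prod_i(t-d_i)$ exactly when
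$\sum_jm_j^k=\sum_id_i^k$ for $1\leq k\leq n$. For $N=n+1$ this asks for an ideal
Prouhet--Tarry--Escott solution, and these are known only for small $n$. We let
$N$ grow instead. Lemma \ref{HK} below is a weak form of the Hilbert--Kamke
theorem \cite{Ka}. As the number of summands need not be bounded, it has a short
direct proof.

For $y\in\R^n$ and $T>0$ put $T\circ y=(Ty_1,T^2y_2,\dots,T^ny_n)$. Define
$$
v(x)=(x,x^2,\dots,x^n),\qquad V(x_1,\dots,x_n)=v(x_1)+\dots+v(x_n).
$$
Let $\Sigma$ be the set of finite sums of vectors $v(x)$ with $x$ a positive
integer, and let $\Lambda=\Z v(1)+\dots+\Z v(n)$. The Lagrange polynomials for
the nodes $0,1,\dots,n$ take integer values on $\Z$, and $v(0)=0$. Hence
$\Sigma\subset\Lambda$.

We shall round as follows. If $x$ stays in a compact subset of $(0,\infty)^n$
and $m_i=\lceil Tx_i\rceil$, then
\begin{equation}\label{round}
T\circ V(x)-V(m_1,\dots,m_n)=T\circ\eta,\qquad\eta=O(1/T)
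\end{equation}
as $T\to\infty$, uniformly in $x$.

Put $w=V(1,\dots,n)$, and define $y^*$ by $y^*_k=w_k/(1-2^{-k})$. Thus
$y^*=w+\frac12\circ y^*$.

\begin{Lemma}\label{HK}
There are an open neighborhood $U\subset(0,\infty)^n$ of $y^*$ and an integer
$L\geq0$ such that $Lw+z\in\Sigma$ whenever $z\in\Lambda\cap(T\circ U)$ and
$T\geq1$.
\end{Lemma}

\pf The Jacobian of $V$ at $(1,\dots,n)$ is a non-zero multiple of a Vandermonde
determinant. So $y^*$ has a bounded open neighborhood $U\subset(0,\infty)^n$ in
which every point can be written as $V(x)+\frac12\circ y^*$ with
$x\in[\frac12,n+1]^n$.

Let $z\in\Lambda\cap(T\circ U)$. Write
$z=T\circ\big(V(x)+\frac12\circ y^*\big)$ and round as in (\ref{round}). Then
$$
z':=z-V(m_1,\dots,m_n)=\tfrac T2\circ(y^*+2\circ\eta).
$$
Hence there is $T_0\geq2$, independent of $z$, such that
$z'\in\Lambda\cap(\frac T2\circ U)$ whenever $T\geq T_0$.

The union of the sets $T\circ U$ with $1\leq T\leq T_0$ is bounded, so it
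contains only finitely many $z\in\Lambda$. Choose $L$ so that, for each of them,
$Lw+z$ is a non-negative integer combination of $v(1),\dots,v(n)$. For larger
$T$ we have $Lw+z=(Lw+z')+V(m_1,\dots,m_n)$. The claim follows by induction on
the number of times $T$ must be halved to fall below $T_0$.\qed

The hypothesis on the gaps enters in the next lemma.

\begin{Lemma}\label{pert}
Let $0<d_1\leq\dots\leq d_n$, with $d_k<d_{k+1}$ for all even $k<n$. For every
sufficiently small $\varepsilon>0$ there is $x\in(0,\infty)^n$ with
$V(x)=V(d)-\varepsilon\circ y^*$.
\end{Lemma}

\pf Put $F(t)=\prod_i(t-d_i)$ and
$$
F_\varepsilon(t)=\Big[F(t)\exp\Big(\sum_{k=1}^n
\frac{\varepsilon^ky^*_k}{k\,t^k}\Big)\Big]_+
=F(t)+\varepsilon y^*_1\,\frac{F(t)-F(0)}{t}+O(\varepsilon^2).
$$
This polynomial is monic of degree $n$. Its complex roots $x_1,\dots,x_n$
satisfy $V(x)=V(d)-\varepsilon\circ y^*$. It remains to show that they are real
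and positive.

Near each simple root of $F$ there is a real root of $F_\varepsilon$. By
hypothesis, every other root of $F$ is a double root $\delta=d_k=d_{k+1}$ with
$k$ odd. Exactly $n-k-1\equiv n\pmod2$ roots exceed $\delta$, so $(-1)^nF>0$ on
a punctured neighborhood of $\delta$. On the other hand,
$$
(-1)^nF_\varepsilon(\delta)=-\varepsilon y^*_1\,\frac{d_1\cdots d_n}{\delta}
+O(\varepsilon^2)<0 .
$$
So $F_\varepsilon$ has a real root on each side of $\delta$, close to $\delta$.
We have found $n$ positive roots.\qed

\noindent{\bf Proof of Theorem \ref{main}(b).} Fix $\varepsilon$ and $x$ as in
Lemma \ref{pert}, and put $m_i=\lceil\lambda x_i\rceil$ for $1\leq i\leq n$. The
vector
$$
z=V(\lambda d_1,\dots,\lambda d_n)-V(m_1,\dots,m_n)-Lw
$$
belongs to $\Lambda$. By (\ref{round}),
$z=(\lambda\varepsilon)\circ\big(y^*+O(1/\lambda)\big)$. For large $\lambda$ we
therefore have $\lambda\varepsilon\geq1$ and
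$z\in(\lambda\varepsilon)\circ U$. Lemma \ref{HK} gives
$$
Lw+z=v(m_{n+1})+\dots+v(m_N)
$$
with positive integers $m_j$. Here $N>n$, because the first coordinate of the
left side is positive. Thus $\sum_{j=1}^Nm_j^k=\sum_i(\lambda d_i)^k$ for
$1\leq k\leq n$. By Proposition \ref{par}, $\A(m)$ has all the required
properties.\qed

\section{Application}\label{appl}

The inequalities (\ref{chain}) involve degrees of forms, which are not a priori
combinatorial. They can nevertheless be contradicted by information in the
lattice. Consider a free arrangement of rank $n+1$ with reduced exponents
$d_1\leq\dots\leq d_n$, and the following two conditions on it.
\begin{itemize}
\item[(i)] $d_{k+1}-d_k\leq1$ for some even $k<n$.
\item[(ii)] For some odd $k\leq n$, a proper localization has at least $n-k+1$
reduced exponents that are $\geq d_k$.
\end{itemize}
In ranks four and five, (i) reads $d_3\leq d_2+1$. In even rank, (ii) holds as
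soon as the largest exponent is also an exponent of a proper localization.

\begin{Thm}\label{terao}
Let $\A$ be a free arrangement, each of whose irreducible localizations of rank
at least four (including $\A$ itself, if it is one) satisfies (i) or (ii). Let
$\B$ be a weakly tame arrangement with the same intersection lattice. Then $\B$
is free if and only if its localizations of rank three are free.
\end{Thm}

\pf Localizations of a free arrangement are free, which gives one direction. For
the other, we show by induction on the rank that every localization of $\B$ is
free. There is nothing to prove in rank at most three.

The hypotheses pass to localizations. We may therefore assume that $\B$ is
essential and locally free, of rank $n+1\geq4$. If it is reducible, it is a
product of proper localizations and is free. Otherwise $\A$ is irreducible too,
and the roots of $\chi_0(\B,t)$ are the reduced exponents $d_i$ of $\A$. Under
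(i), $\B$ is free by Theorem \ref{main}(a).

Assume (ii), and let $\B_X$ correspond to the localization in that condition.
It is free, and it has the same exponents by the factorization theorem. So
$\Omega_0^1(\B_X)\subset\Omega^1_0(\B)$ contains $n-k+1$ independent forms of
degree at most $-d_k$. It follows that $\Omega_0^1(\B)$ has at least $n-k+1$
minimal generators of degree at most $-d_k$. This says that $\beta_k\geq d_k$.
Since $k$ is odd, Theorem \ref{crit}(b) shows that $\B$ is free.\qed

No relation between $\A$ and $\B$ is assumed beyond the isomorphism of lattices.
In particular, they may lie in different components of the realization space.
Combining the theorem with Terao's conjecture for at most $18$ complex lines
\cite{AS}, we obtain a statement with no bound on the rank or on the total
number of hyperplanes.

\begin{Cor}
Let $\A$ be a complex arrangement as in Theorem \ref{terao}, whose localizations
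of rank three have at most $18$ hyperplanes. Then every weakly tame complex
arrangement with the same intersection lattice is free.
\end{Cor}

\begin{Rem}
{\normalfont
For $n\geq3$, the lattices of the examples in Theorem \ref{main}(b) have no free
realization. Indeed, the $n-1$ largest parallel classes and the hyperplane at
infinity form a supersolvable localization. In any realization it is free with
reduced exponents $\beta_2,\dots,\beta_n$, and these exceed the second root
$d_2$ of $\chi_0$ by (\ref{chain}). So there are $n-1$ independent logarithmic
forms of degree less than $-d_2$. In a free arrangement with the same
characteristic polynomial there are at most $n-2$.}
\end{Rem}

\end{document}
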